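\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmletter}{Theorem}
\renewcommand*{\thethmletter}{\Alph{thmletter}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\rk}{rk}

\title{Maximal hyperbolic towers by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Br\"uck's theorem that one group can be a hyperbolic tower over maximal free ground floors of ranks $2$ and $n+2$. Both towers are read off a single presentation, and their maximality follows from linear algebra in the exterior square of the abelianisation.
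\end{abstract}

\section{Introduction}

By the solution of Tarski's problem due to Kharlampovich--Myasnikov \cite{KM} and Sela \cite{Sela}, the non-abelian free groups have a common first order theory $T_{fg}$. Its finitely generated models are described by Sela's hyperbolic towers (see \cite{LPS,GLS} for precise statements). Such a model is built from a free group by repeatedly attaching surfaces, and one may ask how far the model determines the free group at the bottom.

Following \cite{Brueck}, a free subgroup $H$ of $G$ is a \emph{maximal free ground floor} if $G$ is a hyperbolic tower over $H$, but over no free subgroup having $H$ as a proper free factor. Louder, Perin and Sklinos \cite[Proposition 5.1]{LPS} found a group with maximal free ground floors of ranks $2$ and $3$. Br\"uck showed that the gap can be arbitrarily large:

\begin{thmletter}[{\cite[Theorem A]{Brueck}}]\label{main}
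For every $n\in\mathbb{N}$, some finitely generated group has both a maximal free ground floor of rank $2$ and one of rank $n+2$.
\end{thmletter}

This article gives a simpler proof. We fix $n$, write $[x,y]=xyx^{-1}y^{-1}$, and work with the group
\begin{equation}\label{G}
G=\bigl\langle\, b,\ a_0,\dots,a_n,\ p_1,\dots,p_n,\ t_1,\dots,t_n \bigm|
[p_i,a_{i-1}]=t_i[b,a_i]t_i^{-1},\ 1\le i\le n\,\bigr\rangle .
\end{equation}
Given $b$, $a_i$ and $t_i$, the $i$th relation attaches a once punctured torus and uses two new generators. Given $b$ and $a_{i-1}$, it attaches a four times punctured sphere and uses three. Reading all relations in the first way leaves a ground floor of rank $n+2$, and reading them in the second way leaves one of rank $2$. We show that no competing tower can use fewer generators. For this we only need to look at $G$ modulo the third term of its lower central series.

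The exchange of a sphere for a torus is due to \cite{LPS}, whose example is the case $n=1$ of \eqref{G}, and the idea of iterating it is due to \cite{Brueck}. We attach the spheres along different elements, which removes the chain of isomorphisms used there and makes maximality visible in homology. Br\"uck's proof of maximality lets the surface groups of one tower act on the Bass--Serre trees of another. It relies on the Morgan--Shalen description of splittings of surface groups, acylindricity, a lemma of Perin on subgroups of infinite index, and covering spaces. We need none of these. His criterion does apply to a wider class of towers than our argument.

Betti numbers of towers have been estimated before, modulo $2$ by Guirardel, Levitt and Sklinos \cite{GLS} and in the $\ell^2$ setting by MacMahon \cite{Mac}. The invariant $W$ that refines our count is classical: it is the image of the second homology in the exterior square of the first, and is dual to the cup product (see \cite{Stallings,SW}). We prove the properties of it that we use. The second result of \cite{Brueck}, on the weight of types realised in free groups, is independent of Theorem~\ref{main} and is not treated here.

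Section~\ref{towers} recalls hyperbolic towers and computes the effect of a floor on $W$. Section~\ref{maximal} bounds the ranks of ground floors of $G$. In Section~\ref{construction} we build towers attaining these bounds and deduce Theorem~\ref{main}.

\section{Hyperbolic towers and commutators}\label{towers}

\subsection{Hyperbolic floors and towers}

We use the definitions of \cite{Brueck}; for graphs of groups, see \cite{Serre}. Surfaces are compact and connected.

\begin{defi}
Let $r\colon A\to B$ be a retraction of a group onto a subgroup. The triple $(A,B,r)$ is a \emph{hyperbolic floor} if $A$ is the fundamental group of a graph of groups $\Gamma$ with the following properties.
\begin{enumerate}
\item Each edge joins a \emph{surface vertex} to a \emph{non-surface vertex}. A surface vertex carries the fundamental group of a surface $\Sigma$ with non-empty boundary. Its edges correspond bijectively to the boundary components of $\Sigma$, and their groups are corresponding maximal boundary subgroups.
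\item Each $\Sigma$ is a once punctured torus or satisfies $\chi(\Sigma)\le-2$.
\item For some lift of a maximal tree $\Gamma_0\subseteq\Gamma$ to the Bass--Serre tree, $B$ is the free product of the stabilisers $B_v$ of its non-surface vertices.
\item Each $r(\pi_1(\Sigma))$ is non-abelian, or $B$ is cyclic and this holds for some retraction $A*\mathbb{Z}\to B*\mathbb{Z}$ in place of $r$.
\end{enumerate}
\end{defi}

\begin{defi}
A non-cyclic group $G_0$ is a \emph{hyperbolic tower} over a subgroup $N$ if there are subgroups $G_0\ge G_1\ge\dots\ge G_m\ge N$ such that
\begin{itemize}
\item for $i<m$ there is a hyperbolic floor $(G_i,G_{i+1},r_i)$ in which $N$ lies in a non-surface vertex group;
\item $G_m=N*F*S_1*\dots*S_l$, where $F$ is free, $l\ge0$, and each $S_i$ is the fundamental group of a closed surface with $\chi\le-2$.
\end{itemize}
\end{defi}

By a \emph{step} $(A,B,r)$ of the tower we mean one of its floors, or the triple $(G_m,N*F,r)$ in which $r$ kills the $S_i$. In the latter step the surfaces are closed and have no edges, and $B$ counts as the only non-surface vertex group.

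\subsection{The commutator map}

For a group $A$, put $\gamma_2A=[A,A]$, $\gamma_3A=[\gamma_2A,A]$ and $V(A)=A^{\ab}\otimes\Q$. An element of $A$ and its class in $V(A)$ are denoted by the same letter. Let $W(A)$ be the kernel of the linear map
\[
\kappa\colon\Lambda^2V(A)\to(\gamma_2A/\gamma_3A)\otimes\Q,\qquad x\wedge y\mapsto[x,y].
\]
Both $V$ and $W$ are functors on which inner automorphisms act trivially. If $R$ is a retract of $A$, we may therefore regard $V(R)$ and $W(R)$ as subspaces of $V(A)$ and $W(A)$.

\begin{lem}\label{functor}
\begin{enumerate}
\item We have $V(A*A')=V(A)\oplus V(A')$ and $W(A*A')=W(A)\oplus W(A')$. In particular, $W$ vanishes on free groups of finite rank.
\item Adding to $A$ a relator $\rho\in\gamma_2A$ leaves $V(A)$ unchanged and replaces $W(A)$ by $W(A)+\Q\omega$, where $\kappa(\omega)$ is the class of $\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
The claims about $V$ are clear. An element of $W(A*A')$ has components in $\Lambda^2V(A)$, $\Lambda^2V(A')$ and $V(A)\otimes V(A')$. Retracting onto the factors shows that the first two lie in $W(A)$ and $W(A')$. Given linear forms $f$ on $V(A)$ and $f'$ on $V(A')$, map $A*A'$ to the unitriangular $3\times3$ matrices by $x\mapsto 1+f(x)E_{12}$ on $A$ and $x'\mapsto 1+f'(x')E_{23}$ on $A'$. Then $[x,x']$ goes to $1+f(x)f'(x')E_{13}$, so every $f\otimes f'$ vanishes on the third component, which is therefore zero. Finally $W(\mathbb{Z})=0$ because $\Lambda^2\Q=0$.

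For (2), the new relator divides $\gamma_2A/\gamma_3A$ by the class of $\rho$.
\end{proof}

Now consider a step $(A,B,r)$. The group of an edge $e$ ending at a non-surface vertex $v$ is generated by some $c_e\in B_v\setminus\{1\}$. Choose standard generators for each surface $\Sigma$. Let $Y_\Sigma$ consist of the non-boundary generators, together with a stable letter $s_e$ for each edge $e\notin\Gamma_0$ at $\Sigma$. Put $s_e=1$ for $e\in\Gamma_0$. Eliminating the boundary generators presents $A$ as the free product of the $B_v$ and the free group on $\bigsqcup Y_\Sigma$, modulo one relator
\begin{equation}\label{relator}
\rho_\Sigma=Q_\Sigma\prod_{e\text{ at }\Sigma}s_ec_es_e^{-1}
\end{equation}
for each surface. Here $Q_\Sigma=\prod[x_i,y_i]$ if $\Sigma$ is orientable, and $Q_\Sigma=\prod x_i^2$ if not. This presentation may embed each $B_v$ by a conjugate of its inclusion, which makes no difference to abelianisations, to $V$ or to $W$.

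\begin{lem}\label{step}
Let $(A,B,r)$ be a step with $A$ finitely generated and $A^{\ab}$ torsion-free.
\begin{enumerate}
\item All its surfaces are orientable. Writing $\Q Y_\Sigma$ for the vector space with basis $Y_\Sigma$, we have
\[
V(A)=V(B)\oplus\bigoplus_\Sigma\Q Y_\Sigma,\qquad W(A)=W(B)+\sum_\Sigma\Q\omega_\Sigma,
\]
where, for some $\eta_\Sigma\in\Lambda^2V(B)$,
\begin{equation}\label{omega}
\omega_\Sigma=\sum_i x_i\wedge y_i+\sum_{e\text{ at }\Sigma,\ e\notin\Gamma_0}s_e\wedge c_e+\eta_\Sigma .
\end{equation}
\item A surface of genus $0$ has at least four edges, and no vertex is joined to it by exactly one edge.
\end{enumerate}
\end{lem}

\begin{proof}
The retraction makes $B^{\ab}$ a direct summand of $A^{\ab}$. By \eqref{relator}, a non-orientable surface would give $2$-torsion in the complement $A^{\ab}/B^{\ab}$. So all surfaces are orientable, and $\rho_\Sigma$ abelianises to $\sum c_e$. This sum is zero in $B^{\ab}$, since $B^{\ab}$ embeds in $A^{\ab}$. Thus $\prod c_e\in\gamma_2B$, and
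\[
\rho_\Sigma\equiv\prod[x_i,y_i]\cdot\prod[s_e,c_e]\cdot\prod c_e \pmod{\gamma_3}.
\]
Lemma~\ref{functor} now gives (1).

If $\Sigma$ has genus $0$, then $\chi(\Sigma)\le-2$ forces at least four boundary components. Suppose that $e$ is the only edge from $\Sigma$ to $v$. Apply $r$, followed by the projection $B\to B_v$, to the relation $\rho_\Sigma=1$. The factors belonging to other edges are conjugate into other vertex groups, so they die. We are left with $c_e=1$, a contradiction.
\end{proof}

Part (2) is the planar case of an observation in \cite{GLS}; see also \cite[Theorem 3]{Mac}.

\section{Maximality of ground floors}\label{maximal}

From now on $G$ is the group \eqref{G}. Our aim in this section is the following bound.

\begin{thm}\label{bound}
Let $0\le k\le n$. If $G$ is a hyperbolic tower over a free subgroup $N$ containing $b$ and $a_k$, then $\rk N\le k+2$.
\end{thm}

\subsection{Linear algebra}

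The group $G^{\ab}$ is free abelian on the $3n+2$ generators, so these form a basis of $V=V(G)$. By Lemma~\ref{functor}, the space $W=W(G)$ is spanned by the linearly independent elements
\[
\omega_i=p_i\wedge a_{i-1}-b\wedge a_i\qquad(1\le i\le n).
\]
For a linear form $\varphi$ on $V$, we write $\iota_\varphi(u\wedge v)=\varphi(u)v-\varphi(v)u$. This contraction maps $\Lambda^2U$ into $U$ for each subspace $U$.

Call a subspace $U\subseteq V$ \emph{admissible} if there is a linear projection $\pi$ of $V$ onto $U$ whose exterior square, also written $\pi$, maps $W$ into $W$. We then put $W_U=W\cap\Lambda^2U=\pi(W)$. For instance, if $R$ is a retract of $G$, then $V(R)$ is admissible and $W_{V(R)}=W(R)$.

\begin{lem}\label{linear}
Let $U$ be admissible.
\begin{enumerate}
\item No non-zero element of $W$ has the form $u\wedge v$.
\item The space $W_U$ is spanned by the $\omega_i$ that it contains.
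\item If $b\in U$, then $\omega_i\in W_U$ if and only if $a_{i-1},a_i\in U$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider an element
\[
\sum\lambda_i\omega_i=\sum\lambda_i\,p_i\wedge a_{i-1}-b\wedge\sum\lambda_ia_i
\]
with exactly $q\ge1$ non-zero coefficients, the last being $\lambda_j$. The vectors $p_i,a_{i-1}$ (for $\lambda_i\ne0$), $b$ and $\sum\lambda_ia_i$ are linearly independent, as only the last of them involves $a_j$. So the element has rank $2q+2$ as an alternating form. This proves (1). It also shows that each $\pi(\omega_i)$, which lies in $W$ and has rank at most $4$, is a multiple of one of $\omega_1,\dots,\omega_n$. This proves (2).

If $\omega_i\in W_U$, contracting with the coordinate forms of $p_i$ and $b$ gives $a_{i-1},a_i\in U$. Conversely, if $b,a_{i-1},a_i\in U$, then $\omega_i-\pi(\omega_i)=(p_i-\pi(p_i))\wedge a_{i-1}$ lies in $W$, so it is zero by (1).
\end{proof}

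\begin{lem}\label{order}
Let $U_0\subseteq U_1\subseteq\dots\subseteq U_d=V$ be admissible subspaces with $b,a_k\in U_0$ and $W_{U_0}=0$. Suppose that $\dim W_{U_h}$ grows by at most one from each term to the next. Then $\omega_{k+1},\dots,\omega_n$ enter the spaces $W_{U_h}$ one at a time and in this order.
\end{lem}

\begin{proof}
They enter one at a time because they are linearly independent. Suppose that $\omega_{i+1}$ enters before $\omega_i$, with $i>k$ minimal, and let $U$ be the last term with $\omega_i\notin W_U$. We apply Lemma~\ref{linear}(3). From $\omega_{i+1}\in W_U$ we get $a_i\in U$. Either $i-1=k$, or $\omega_{i-1}\in W_U$ by minimality; in both cases $a_{i-1}\in U$. Hence $\omega_i\in W_U$, a contradiction.
\end{proof}

\subsection{Counting generators}

\begin{proof}[Proof of Theorem~\ref{bound}]
All groups in the tower are retracts of $G$, so Lemma~\ref{step} applies to every step. Summing over all surfaces of the tower, we obtain
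\begin{equation}\label{count}
3n+2=\rk N+\rk F+\sum_\Sigma|Y_\Sigma| .
\end{equation}
We will find distinct surfaces $\Sigma_1,\dots,\Sigma_n$ such that $|Y_{\Sigma_j}|\ge2$ for all $j$ and $|Y_{\Sigma_j}|\ge3$ for $j>k$. Then \eqref{count} gives $\rk N\le 3n+2-2k-3(n-k)=k+2$.

\smallskip
\emph{Choice of the surfaces.} Let $(A,B,r)$ be a step and $\mathcal S$ a set of its surfaces. Put $U=V(B)\oplus\bigoplus_{\Sigma\in\mathcal S}\Q Y_\Sigma$. Project $V$ onto $V(A)$ by a retraction of $G$, and then apply the map that is the identity on $U$ and agrees with $r$ on the remaining $\Q Y_\Sigma$. By \eqref{omega}, the second map fixes $\omega_\Sigma$ for $\Sigma\in\mathcal S$ and sends any other $\omega_\Sigma$ to $r(\omega_\Sigma)\in W(B)$. So $U$ is admissible, with
\[
W_U=W(B)+\sum_{\Sigma\in\mathcal S}\Q\omega_\Sigma .
\]
In particular, if we start from $V(N*F)$ and add the surfaces of each step one by one, in any order, we get a chain as in Lemma~\ref{order}.

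Fix $j$. As $W(N*F)=0$, there is a step $(A,B,r)$ with $\omega_j\in W(A)\setminus W(B)$. The spaces $W(B)+\Q\omega_\Sigma$ have sum $W(A)$, and each is spanned by some of the $\omega_i$, by Lemma~\ref{linear}(2). Hence this step has a surface $\Sigma=\Sigma_j$ with
\begin{equation}\label{choice}
W(B)+\Q\omega_\Sigma=W(B)+\Q\omega_j\neq W(B).
\end{equation}
Since $W(B)$ is also spanned by some of the $\omega_i$, the surface determines $j$. So the $\Sigma_j$ are distinct.

\smallskip
\emph{At least two generators.} If $\Sigma$ has positive genus, then $|Y_\Sigma|\ge2$. If it has genus $0$, then
\[
\omega_\Sigma-r(\omega_\Sigma)=\sum_{e\text{ at }\Sigma,\ e\notin\Gamma_0}(s_e-r(s_e))\wedge c_e .
\]
This element of $W$ is non-zero, because $\omega_\Sigma\notin W(B)$. By Lemma~\ref{linear}(1),
\begin{equation}\label{two}
\text{at least two edges $e\notin\Gamma_0$ at $\Sigma$ have $c_e\neq0$ in $V$.}
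\end{equation}
Again $|Y_\Sigma|\ge2$.

\smallskip
\emph{At least three generators if $j>k$.} Write $B=B_1*B'$, where $B_1$ is the vertex group containing $N$. We first show that $a_{j-1}\in V(B_1)$. This is clear if $j-1=k$. Otherwise, apply Lemma~\ref{order} to a chain in which $\Sigma$ comes first in its step. It gives $\omega_{j-1}\in W(B)=W(B_1)\oplus W(B')$. The component in $W(B')$ is the image of $\omega_{j-1}$ under the retraction $G\to B\to B'$, which kills $b$. It therefore has the form $u\wedge v$ and vanishes. So $\omega_{j-1}\in W(B_1)$, and $a_{j-1}\in V(B_1)$ by Lemma~\ref{linear}(3).

Let $\varphi$ be a linear form vanishing on $V(B)$. By \eqref{choice}, $\iota_\varphi\omega_\Sigma$ is a multiple of
\[
\iota_\varphi\omega_j=\varphi(p_j)\,a_{j-1}+\varphi(a_j)\,b\ \in V(B_1).
\]
Now take $\varphi$ to be $1$ on one element of $Y_\Sigma$ and $0$ on the others, and use \eqref{omega}. The choice $x_1$ would give $y_1\in V(B_1)$, which is impossible, so $\Sigma$ has genus $0$. The choice $s_e$ gives $c_e\in V(B_1)$ for each edge $e\notin\Gamma_0$ at $\Sigma$.

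Suppose that $|Y_\Sigma|=2$. Then $\Sigma$ has exactly two edges outside $\Gamma_0$. By \eqref{two}, their classes $c_e$ are non-zero elements of $V(B_1)$. Since $V(B)=\bigoplus V(B_v)$, both edges end at the vertex of $B_1$. The edges of the tree $\Gamma_0$ at $\Sigma$ end at distinct vertices, so by Lemma~\ref{step}(2) none of them ends anywhere else. Thus $\Sigma$ has at most three edges, contrary to the same lemma.
\end{proof}

\section{Constructing the towers}\label{construction}

It remains to see that the bound is attained.

\begin{prop}\label{exist}
For $0\le k\le n$, the subgroup $H_k=\langle b,a_k,t_1,\dots,t_k\rangle$ is free of rank $k+2$, and $G$ is a hyperbolic tower over it.
\end{prop}

\begin{proof}
Start with the free group on $b,a_k,t_1,\dots,t_k$. Add the relations of \eqref{G} in the order $k,k-1,\dots,1,k+1,\dots,n$, each with those of its generators that are not yet present. The last group obtained is $G$. We check that each addition is a hyperbolic floor whose only non-surface vertex group is the preceding group. Each group then embeds in the next, and the proposition follows.

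The assignment $a_i\mapsto a$, $b\mapsto b$, $p_i\mapsto b$, $t_i\mapsto1$ respects all the relations and takes values in the free group on $a,b$. So at every stage, $b$ and any $a_i$ that is present generate a free group of rank $2$. This shows that the gluing elements below have infinite order and that the surface groups have non-abelian images.

\smallskip
\emph{Gluing a torus.} For $i\le k$, the new generators are $p_i$ and $a_{i-1}$. The relation glues a once punctured torus with fundamental group $\langle p_i,a_{i-1}\rangle$ along $t_i[b,a_i]t_i^{-1}$. A retraction is given by $p_i\mapsto t_ibt_i^{-1}$ and $a_{i-1}\mapsto t_ia_it_i^{-1}$.

\smallskip
\emph{Gluing a sphere.} For $i>k$, take $p_i$, $t_i$ and $u_i=t_ia_i$ as the new generators. The relation becomes
\[
(p_ia_{i-1}p_i^{-1})\cdot a_{i-1}^{-1}\cdot(u_ibu_i^{-1})\cdot(t_ib^{-1}t_i^{-1})=1 .
\]
It glues a four times punctured sphere along $a_{i-1}$, $a_{i-1}^{-1}$, $b$ and $b^{-1}$, with stable letters $p_i,u_i,t_i$. Killing these letters is a retraction that maps the surface group onto $\langle a_{i-1},b\rangle$.
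\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{exist}, $G$ is a hyperbolic tower over $H_k$. If it is also a tower over a free subgroup $N=H_k*H'$, then Theorem~\ref{bound} gives $\rk N\le k+2=\rk H_k$, so $H'$ is trivial. Hence $H_k$ is a maximal free ground floor of rank $k+2$. Take $k=0$ and $k=n$.
\end{proof}

\begin{rem}
Like the groups of \cite{Brueck}, the group $G$ thus has maximal free ground floors of every rank from $2$ to $n+2$. As explained there, Theorem~\ref{main} implies that the generic type of $T_{fg}$ has infinite weight, a result of Pillay \cite{Pillay} and Sklinos \cite{Sklinos}.
\end{rem}

\end{document}
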